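\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Catp}{\operatorname{Cat}^{\mathrm{perf}}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\HH}{\operatorname{HH}}
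\newcommand{\THH}{\operatorname{THH}}
\newcommand{\M}{\mathsf{Mot}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ho}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\KSt}{K_{\mathrm{St}}}
\newcommand{\Ksat}{K_{\mathrm{sat}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Bh}{\widehat{\mathrm B}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\MK}{\mathsf K}

\title{Iterated K-theory of Stefanich Rings and Chromatic Redshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the iterates of the K-theory of stable higher categories.
We first prove that Matsukawa's endofunctor on Stefanich rings squares
to zero. The reason is that the Grothendieck ring of compact stable
categories, with semiorthogonal decompositions as relations, vanishes
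already over the sphere. We then replace compact objects by atomic ones.
This gives an endofunctor whose second iterate recovers secondary
K-theory, and we construct a Dennis trace from its $n$th iterate to the
torus fixed points of $n$-fold Hochschild homology. Combining the trace
with a theorem of Zha, we show that the resulting $n$-ary K-theory raises
chromatic height by exactly $n$ for all connective commutative ring
spectra of finite positive height, for all nonzero commutative
$\mathbb F_p$-algebras, and for the integers.
\end{abstract}

\section{Introduction}

Baas, Dundas, and Rognes in topology, and To\"en and Vezzosi in algebraic
geometry, proposed the K-theory of linear categories as a form of
elliptic cohomology \cite{BDR,TV}. Behind both proposals is the
expectation that each categorical level adds one to the chromatic height.
Secondary K-theory was put in motivic form in \cite{HSS,MGS}, and
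Matsukawa recently constructed additive motives at every level
\cite{Mat}. Here we examine the expectation at all these levels.

A Stefanich ring is a sequence $\mathbf R=(R_r)_{r\geq0}$ of compactly
generated symmetric monoidal stable $r$-categories, each of which is the
endomorphism object of the unit of the next. Matsukawa's motives define
an endofunctor $\KSt$ on such sequences \cite[Theorem~8.2]{Mat}. The
spectrum $\KSt^n(\mathbf R)_0$ is then a candidate for an $n$-ary
K-theory. Our first result computes all its values for $n\geq2$.

\begin{theorem}[Vanishing; Theorem~\ref{thm:vanishing}]
\label{thm:intro-vanishing}
For every Stefanich ring $\mathbf R$, the Stefanich ring
$\KSt(\KSt(\mathbf R))$ is zero.
\end{theorem}

We deduce this from a statement about stable $1$-categories. The analogue
of the Grothendieck ring of Bondal, Larsen, and Lunts \cite{BLL} for
compact categories over the sphere is the zero ring
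(Theorem~\ref{thm:grothendieck}). The proof shows that the class of a
category with a finite presentation depends only on the ordinary
additive category with the same presentation. It then exhibits a
finitely presented ring $\Gamma$ that is Morita equivalent to
$\Gamma\times\mathbb Z$.

Thus compactness is too weak a finiteness condition for iteration. We
replace it by atomicity and work in the tower
\[
 \cW_0=\Sp,\qquad \cW_{r+1}=\Cat_+(\cW_r)
\]
of Cauchy complete enriched categories, constructed by Reutter and Zetto
\cite{RZ} following Gaiotto and Johnson-Freyd \cite{GJF}. Matsukawa's
recursive formula for Hom objects makes sense in this tower. It defines
an endofunctor $\Ksat$ and, by iteration, functors
$K^{(n)}:\cW_n\to\Sp$. A commutative ring spectrum $R$ has deloopings
$\Bh^nR\in\cW_n$. The first is $\Perf(R)$, the second consists of the
smooth and proper $R$-linear categories, and each consists of the
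dualizable modules over the preceding one. We call
\[
 K^{(n)}(R)=K^{(n)}(\Bh^nR)
\]
the \emph{$n$-ary K-theory} of $R$. It is algebraic K-theory for $n=1$
and the secondary K-theory of \cite{HSS,MGS} for $n=2$.

For this theory we construct the higher Hochschild homology and the trace
into it that are asked for in \cite[Section~8.3]{Mat}.

\begin{theorem}[Higher Dennis trace; Theorem~\ref{thm:trace} and
Proposition~\ref{prop:ring-trace}]
\label{thm:intro-trace}
For every $n\geq1$ and $\cA\in\cW_n$ there are a spectrum
$\THH^{(n)}(\cA)$ with an action of the $n$-torus and a natural map
\[
 K^{(n)}(\cA)\longrightarrow\THH^{(n)}(\cA)^{hT^n}.
\]
For $\cA=\Bh^nR$ the target is $(T^n\otimes R)^{hT^n}$, and the image of
$1$ is a unit.
\end{theorem}

The trace lets us determine the height.

\begin{theorem}[Redshift; Theorem~\ref{thm:redshift}]
\label{thm:intro-redshift}
Let $R$ be a connective commutative ring spectrum of finite height $h$ at
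a prime $p$. If $h=-1$, assume that $p$ is nilpotent in $\pi_0R$. If
$h=0$, assume that $\pi_0R$ maps to $W(\mathbb F_q)$ for some power $q$
of $p$. Then, for every $n\geq1$,
\[
 K^{(n)}(R)\quad\text{has height exactly}\quad h+n.
\]
\end{theorem}

In particular, the $n$-ary K-theory of the integers has height $n$ at
every prime.

The $n$-fold iterate of the K-theory of ring spectra raises height by $n$
\cite{BSY,CMNN}, and it maps to $K^{(n)}(R)$. This gives only the upper
bound in Theorem~\ref{thm:intro-redshift}. No lower bound follows
formally: the same iterate maps to the zero ring of
Theorem~\ref{thm:intro-vanishing}, and Ramzi has shown that redshift can
fail even for rigid categories \cite{Ram}. The chromatic input for our
lower bound is Zha's determination of the height of
$(T^n\otimes R)^{hT^n}$ \cite{Zha1,Zha2}, which extends work of Veen
\cite{Veen} on the program of \cite{CDD}. We do not reprove it. Our part
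is to connect it with higher categories. The closest precedent for
Theorem~\ref{thm:intro-trace} is the secondary Chern character of
\cite{TV,HSS}.

Theorem~\ref{thm:intro-redshift} does not cover rings in which $p$ is
invertible, such as $\mathbb C$, or periodic rings such as $KU$. The
trace cannot detect redshift for them, and we do not prove it.

Here is the plan.
Section~\ref{sec:relations} derives relations among compact categories,
and Section~\ref{sec:vanishing} uses them to prove the vanishing theorem.
Section~\ref{sec:saturated} defines $\Ksat$.
Section~\ref{sec:trace} constructs the trace, and
Section~\ref{sec:heights} computes heights.

\section*{Notations and assumptions}

Categories are $\infty$-categories unless they are called ordinary. The
homotopy category of $C$ is $\ho C$.

We write $\Catp$ for the category of small idempotent-complete stable
categories. It is compactly generated and closed symmetric monoidal, with
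unit $\Sp^\omega$ and internal Hom $\Fun^{\ex}$. Its compact objects are
closed under tensor products \cite{BGT,BGTMult}, and we call them
\emph{compact categories}. Finite products in $\Catp$ are also
coproducts. Connective K-theory is a lax symmetric monoidal functor
$K:\Catp\to\Sp$ \cite{BGTMult}.

Fix a prime $p$. Let $\MK(m)$ be the $m$th Morava K-theory, with
$\MK(0)=H\mathbb Q$. For a commutative ring spectrum $S$, the vanishing
of $\MK(m)\otimes S$ implies that of $\MK(m+1)\otimes S$ \cite{Hahn}. A
nonzero $S$ has \emph{height} $h\geq-1$ if $\MK(m)\otimes S\neq0$ exactly
for $0\leq m\leq h$. Ordinary rings are identified with their
Eilenberg--Mac Lane spectra.

The circle group is $T$. For a commutative algebra $A$, the tensor
$T^n\otimes A$ is formed in commutative algebras and carries the
translation action.

\section{Relations among compact categories}
\label{sec:relations}

\subsection{Generators and semiorthogonal decompositions}

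\begin{definition}\label{def:grothendieck}
Let $\mathfrak G$ be the abelian group generated by the equivalence
classes of compact categories, subject to
\[
 [B]=[A]+[B/A]
\]
whenever $A\to B$ is a fully faithful exact functor with a left or a
right adjoint. The tensor product makes $\mathfrak G$ a commutative ring
with $1=[\Sp^\omega]$.
\end{definition}

If the adjoint is on the right, then $A\to B\to B/A$ is split-exact in
the sense of \cite{BGT}. If it is on the left, its kernel is equivalent
to $B/A$, and $B/A\to B\to A$ is split-exact. Additive motives therefore
respect both kinds of relation.

For a finite category $I$, let $\mathsf F(I)=\Fun(I^{\op},\Sp)^\omega$.
It is compact, since $\Fun^{\ex}(\mathsf F(I),C)\simeq\Fun(I,C)$. Let $B$
and $Q$ be compact categories. We enlarge $B$ in two ways.
\begin{enumerate}[label=(\arabic*)]
\item To adjoin an exact functor out of $Q$, we form $B\times Q$.
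\item To adjoin a transformation between two exact functors $Q\to B$, we
form the pushout of $B\leftarrow Q\times Q\to Q\otimes\mathsf F([1])$.
\end{enumerate}
For $Q=\Sp^\omega$ these operations adjoin an object and an arrow. We
write $B\langle\,\cdots\rangle$ for the result of adjoining the listed
data. It is again compact, and $\Fun^{\ex}(B\langle\,\cdots\rangle,C)$ is
the category of exact functors $B\to C$ equipped with those data. In
particular, adjoining an arrow between finite direct sums is the same as
adjoining its matrix entries.

\begin{lemma}\label{lem:elimination}
Let $v:Q\to B$ be an exact functor of compact categories, and let
$c\in B$ and $b\in Q$. Let $v'$ denote a new functor out of $Q$. Then
\begin{align}
 [B\langle v',\ v'\to v,\ c\to v'b\rangle]
   &=[B\langle c\to vb\rangle]+[Q],\label{eq:elim}\\
 [B\langle v',\ v\to v',\ v'b\to c\rangle]
   &=[B\langle vb\to c\rangle]+[Q].\label{eq:elim-dual}
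\end{align}
In particular, for $c,d\in B$ and a new object $s$,
\begin{equation}\label{eq:subdivision}
 [B\langle s,\ c\to s,\ s\to d\rangle]=[B\langle c\to d\rangle]+1.
\end{equation}
\end{lemma}

\begin{proof}
Let $B_2$ be the category on the left of \eqref{eq:elim}, and put
$B_1=B\langle c\to vb\rangle$. Exact functors out of $B_2$ are tuples
\[
 (F,\ v',\ \gamma:v'\to Fv,\ \beta:Fc\to v'b),
\]
where $F$ is an exact functor out of $B$. Let $i:B_1\to B_2$ send the new
arrow to $\gamma_b\beta$. Let $r:B_2\to B_1$ send $v'$ to $v$, $\gamma$
to the identity, and $\beta$ to the new arrow. Both functors are the
identity on $B$, and $ri\simeq\id$.

The morphism of tuples
\[
 (\id_F,\gamma):(F,v',\gamma,\beta)\longrightarrow
 (F,Fv,\id,\gamma_b\beta),
\]
taken at the universal tuple, is a transformation $\eta:\id\to ir$.
Equivalences of tuples are detected on the components $F$ and $v'$, so
$\eta i$ and $r\eta$ are equivalences. Hence $ir$ is a localization
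\cite[Proposition~5.2.7.4]{HTT}, and $i$ is fully faithful with left
adjoint $r$. A tuple vanishes on $B_1$ exactly when $F=0$, and it then
consists of $v'$ alone. Thus $B_2/B_1\simeq Q$, which proves
\eqref{eq:elim}.

Reversing all arrows proves \eqref{eq:elim-dual}. Formula
\eqref{eq:subdivision} is the case $Q=\Sp^\omega$, $b=\mathbb S$.
\end{proof}

\subsection{Adjoining a free arrow}

The next two lemmas come from eliminating generators in two different
ways. The first expresses that arrows $\alpha:a\to s$, $x:s\to s$,
$\beta:s\to b$ behave like the infinite family $\beta x^j\alpha$, which
can absorb one more member.

\begin{lemma}\label{lem:absorption}
Let $B$ be compact, let $a,a',b\in B$, and put
\[
 B^\sharp=B\langle s,\ a\to s,\ a'\to s,\ s\to s,\ s\to b\rangle.
\]
Then $[B^\sharp\langle a\to b\rangle]=[B^\sharp]$.
\end{lemma}

\begin{proof}
Consider
\[
 C=B\langle s,\ s',\ a\oplus s\to s',\ s'\to s\oplus b,\ a'\to s\rangle.
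\]
The generators involving $s'$ are $a\oplus s\to s'\to s\oplus b$.
Eliminating $s'$ by \eqref{eq:subdivision} leaves
\[
 B\langle s,\ a\oplus s\to s\oplus b,\ a'\to s\rangle
 \simeq B^\sharp\langle a\to b\rangle.
\]
The generators involving $s$ are $s'\oplus a'\to s\to s'$. Eliminating
$s$ instead leaves
\[
 B\langle s',\ a\to s',\ s'\oplus a'\to s',\ s'\to b\rangle
 \simeq B^\sharp.
\]
Both classes are therefore equal to $[C]-1$.
\end{proof}

The second lemma is a linear version of state splitting in symbolic
dynamics \cite{Wil}. Put
\[
 L=0\langle s_1,\ s_2,\ s_1\to s_1,\ s_2\to s_2\rangle.
\]
For a compact category $Q$ with objects $a,b$, define
\begin{align*}
 X(Q)&=L\langle v_0,\ v_0a\to s_1\oplus s_2,\
          s_1\to v_0b,\ s_2\to v_0b\rangle,\\
 X'(Q)&=L\langle v_1,\ v_2,\ v_1a\oplus v_2a\to s_1\oplus s_2,\
          s_1\to v_1b,\ s_2\to v_2b\rangle,
\end{align*}
where each $v_j$ is a new functor out of $Q$.

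\begin{lemma}\label{lem:splitting}
We have $[Q]=[X'(Q)]-[X(Q)]$.
\end{lemma}

\begin{proof}
Consider
\[
 Y=L\langle v_0,v_1,v_2,\ v_1\to v_0,\ v_2\to v_0,\
   v_0a\to s_1\oplus s_2,\ s_1\to v_1b,\ s_2\to v_2b\rangle.
\]
Eliminating $v_1$ and $v_2$ by \eqref{eq:elim} gives $[Y]=[X(Q)]+2[Q]$.
Eliminating $v_0$ by \eqref{eq:elim-dual}, with $v=v_1\oplus v_2$, gives
$[Y]=[X'(Q)]+[Q]$.
\end{proof}

\begin{proposition}\label{prop:free-arrow}
For every compact category $P$ and all $a,b\in P$,
\[
 [P\langle a\to b\rangle]=[P].
\]
\end{proposition}

\begin{proof}
Put $Q=P\langle a\to b\rangle$. A functor out of $Q$ is a functor out of
$P$ together with an arrow, so
\[
 X(Q)\simeq X(P)\langle v_0a\to v_0b\rangle,\qquad
 X'(Q)\simeq X'(P)\langle v_1a\to v_1b,\ v_2a\to v_2b\rangle.
\]
We remove these three arrows one at a time by
Lemma~\ref{lem:absorption}, taking for $(s,a,a',b)$
\[
 (s_1,v_0a,0,v_0b),\qquad(s_1,v_1a,v_2a,v_1b),\qquad
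 (s_2,v_2a,v_1a,v_2b).
\]
In each case $B$ is formed from all remaining generators that do not
involve $s$. Hence $[X(Q)]=[X(P)]$ and $[X'(Q)]=[X'(P)]$. Now apply
Lemma~\ref{lem:splitting} to $Q$ and to $P$.
\end{proof}

\section{Vanishing of the second iterate}
\label{sec:vanishing}

\subsection{Presentations of additive categories}

In this section additive categories are small and idempotent complete.
The stable envelope $\St$ is the left adjoint of the forgetful functor
from $\Catp$ to additive categories. An additive category $Q$ is a full
subcategory of $\St(Q)$ closed under retracts, so idempotents in $\ho Q$
split.

\begin{definition}\label{def:moves}
A \emph{move} on an additive category freely adjoins one of the
following:
\begin{itemize}
\item[(O)] an object;
\item[(A)] an arrow between two given objects;
\item[(H)] a homotopy between two given parallel arrows.
\end{itemize}
An additive category is \emph{presented} if it is obtained from $0$ by
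finitely many moves.
\end{definition}

The three moves are pushouts along the maps of free additive categories
induced by $\emptyset\to[0]$, $\partial[1]\to[1]$, and
$(\bullet\rightrightarrows\bullet)\to[1]$. A cobase change of a move is a
move of the same kind. An equivalence between two objects can be adjoined
by five moves: adjoin $\alpha,\beta,\beta'$ and homotopies
$\beta\alpha\simeq\id$ and $\alpha\beta'\simeq\id$.

If $Q$ is presented, then $\St(Q)$ is compact. We write $[Q]$ for its
class in $\mathfrak G$. Testing on ordinary additive categories shows
that $\ho Q$ is the ordinary idempotent-complete additive category with
the same generators and relations.

\begin{lemma}\label{lem:redundant}
Let $Q$ be presented, and let $Q'$ be obtained by adjoining a homotopy
between arrows $f,g:a\to b$ that are already equal in $\ho Q$. Then
$\ho Q\simeq\ho Q'$ and $[Q']=[Q]$.
\end{lemma}

\begin{proof}
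The first assertion holds because the new relation is redundant. Choose a
homotopy $f\simeq g$ in $Q$. For an exact functor $F:\St(Q)\to C$, it
naturally identifies the space of homotopies $Ff\simeq Fg$ with
\[
 \Omega\Map_C(Fa,Fb)\simeq\Map_C(F\Sigma a,Fb).
\]
Thus $\St(Q')\simeq\St(Q)\langle\Sigma a\to b\rangle$, and
Proposition~\ref{prop:free-arrow} applies.
\end{proof}

The next two arguments follow the classical comparison of two
presentation complexes of a group by Tietze transformations.

\begin{lemma}\label{lem:tietze}
Let $P$ be presented, and let $P\to Q$ be a finite composite of moves
inducing an equivalence $\ho P\simeq\ho Q$. Then $[Q]=[P]$.
\end{lemma}

\begin{proof}
We use induction on the number of moves of type (O), and for a fixed
number of these on the total number of moves. Consider the first move
$P\to P_1$.

Suppose it adjoins a homotopy $f\simeq g$. Since $\ho P\to\ho Q$ is
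faithful, $f$ and $g$ are equal in $\ho P$. By
Lemma~\ref{lem:redundant} we may replace $P$ by $P_1$.

Suppose it adjoins an arrow $y$. Choose an arrow $y_0$ of $P$ equal to
$y$ in $\ho Q$, and let $Q'$ be obtained from $Q$ by adjoining a homotopy
$y\simeq y_0$. Lemma~\ref{lem:redundant} gives $[Q']=[Q]$ and
$\ho Q'\simeq\ho Q$. Adjoining the same homotopy to $P_1$ gives back $P$.
Hence $Q'\simeq Q\amalg_{P_1}P$ is obtained from $P$ by the remaining
moves, and $[Q']=[P]$ by induction.

Suppose it adjoins an object $x$. Choose $a\in P$ and an equivalence
$\alpha_0:x\to a$ in $Q$. The functor $P_1\to P$ with $x\mapsto a$ freely
adjoins an equivalence $\alpha:x\to a$. Thus $Q\amalg_{P_1}P$ is $Q$ with
$\alpha$ adjoined, and it is obtained from $P$ by the remaining moves.
Adjoining a homotopy $\alpha\simeq\alpha_0$ gives back $Q$. So $P\to Q$
is a composite of moves with one fewer of type (O).
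\end{proof}

\begin{proposition}\label{prop:tietze}
If $P$ and $P'$ are presented and $\ho P\simeq\ho P'$, then $[P]=[P']$.
\end{proposition}

\begin{proof}
Let $\theta:\ho P\to\ho P'$ be an equivalence, and let
$0=P_0\to\cdots\to P_N=P$ be a sequence of moves. We construct $Q_j$,
obtained from $P_j\times P'$ by moves, such that $\ho P'\to\ho Q_j$ is an
equivalence identifying $\ho P_j\to\ho Q_j$ with the restriction of
$\theta$.

Start with $Q_0=P'$. Given $Q_j$, perform on it the move
$P_j\to P_{j+1}$. If this adjoins an object $x$, adjoin also an
equivalence from $x$ to $\theta x$. If it adjoins an arrow $y$, adjoin
also a homotopy from $y$ to a representative of $\theta y$. In these two
cases the result is equivalent to $Q_j$. If the move adjoins a homotopy,
the relation already holds in $\ho Q_j$, and the homotopy category does
not change. This defines $Q_{j+1}$. The identification with $\theta$
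extends by the universal property of the move.

Both $P\to Q_N$ and $P'\to Q_N$ are composites of moves and induce
equivalences on homotopy categories. Lemma~\ref{lem:tietze} gives
$[P]=[Q_N]=[P']$.
\end{proof}

\subsection{A self-similar presentation}

Let $C$ be an ordinary idempotent-complete additive category. Let
$\PI(C)$ be the category of objects $W\in C$ with endomorphisms $s,t$
satisfying
\[
 sts=s,\qquad tst=t.
\]
Then $e=st$ and $f=ts$ are idempotents, and $s:fW\to eW$ is an
isomorphism with inverse $t$. Let $\PI_1(C)\subset\PI(C)$ be the full
subcategory on which $e$ and $f$ commute. It is closed under retracts.
For $W\in\PI_1(C)$ put
\[
 DW=(1-e)(1-f)W,\qquad
 FW=(eW,\ s|_{eW},\ et|_{eW}).
\]
On $eW$ the composite $(et)s$ equals $f$, which shows that
$FW\in\PI(C)$.

These are algebraic partial isometries, and the following lemma is
modelled on the splitting of truncated shifts by Halmos and Wallen
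\cite{HW}. The functor $D$ extracts the shifts of length one, and $F$
shortens the others.

\begin{lemma}\label{lem:shift}
The functor $(D,F):\PI_1(C)\to C\times\PI(C)$ is an equivalence,
naturally in $C$.
\end{lemma}

\begin{proof}
Given $Z\in C$ and $(X,\sigma,\tau)\in\PI(C)$, let $N=(1-\sigma\tau)X$,
with inclusion $\iota$ and projection $\pi$. Put
$E(Z,X)=X\oplus N\oplus Z$ with
\[
 s(x,n,z)=(\sigma x+\iota n,0,0),\qquad
 t(x,n,z)=(\tau x,\pi x,0).
\]
Since $\tau\iota=0$ and $\pi\sigma=0$, we obtain
\[
 st(x,n,z)=(x,0,0),\qquad ts(x,n,z)=(\tau\sigma x,n,0).
\]
Hence $E(Z,X)\in\PI_1(C)$, with $DE(Z,X)=Z$ and $FE(Z,X)=X$.

Conversely, let $W\in\PI_1(C)$ and write $FW=(X,\sigma,\tau)$. Then
\[
 W=eW\oplus(1-e)fW\oplus DW.
\]
The isomorphism $s:fW\to eW$ carries the idempotent $e|_{fW}$ to
$\sigma\tau$. It therefore identifies $(1-e)fW$ with $N$. Under this
identification $s$ and $t$ are given by the formulas above, so
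$W\cong E(DW,FW)$ naturally.
\end{proof}

Requiring all the iterates $F^jW$ to lie in $\PI_1(C)$ would take
infinitely many relations. We force them with finitely many by asking
that $FW$ be a retract of $W$.

\begin{definition}\label{def:theory}
Let $\mathrm T(C)$ be the category of triples $(W,i,r)$, where
$W\in\PI_1(C)$, and $i:FW\to W$ and $r:W\to FW$ are morphisms of $\PI(C)$
with $ri=\id$.
\end{definition}

\begin{lemma}\label{lem:self-similar}
There is an equivalence $\mathrm T(C)\simeq\mathrm T(C)\times C$, natural
in $C$.
\end{lemma}

\begin{proof}
If $(W,i,r)\in\mathrm T(C)$, then $X=FW$ is a retract of $W$ and lies in
$\PI_1(C)$. By Lemma~\ref{lem:shift}, an object of $\mathrm T(C)$ is thus
a pair $(Z,X)\in C\times\PI_1(C)$ with a retraction diagram
\[
 X\longrightarrow E(Z,X)\longrightarrow X\quad\text{in }\PI_1(C).
\]
Apply the equivalence $(D,F)$ to this diagram. It becomes two independent
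retraction diagrams
\[
 DX\to Z\to DX\quad\text{in }C,\qquad
 FX\to X\to FX\quad\text{in }\PI(C).
\]
The object $X$ with the second diagram is an arbitrary object of
$\mathrm T(C)$. The object $Z$ with the first diagram amounts to an
arbitrary complement $Z'\in C$, with $Z=DX\oplus Z'$. These
identifications apply to morphisms as well, and they commute with
additive functors in $C$.
\end{proof}

\subsection{Proof of the vanishing theorem}

\begin{theorem}\label{thm:grothendieck}
The ring $\mathfrak G$ is zero.
\end{theorem}

\begin{proof}
Starting from $0$, adjoin an object $W$, arrows $s,t$, and homotopies for
the three equations defining $\PI_1$. Choose an object splitting the
idempotent $st$ of the homotopy category. Then adjoin the arrows $i,r$
and homotopies for the five remaining equations of
Definition~\ref{def:theory}: four say that $i$ and $r$ are morphisms of
$\PI$, and the fifth is $ri=\id$. The result is a presented category $P$
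such that $\ho P$ corepresents $\mathrm T$.

Let $P'$ be obtained from $P$ by adjoining an object. Then $\ho P'$
corepresents $C\mapsto\mathrm T(C)\times C$, and
$\St(P')\simeq\St(P)\times\Sp^\omega$. Lemma~\ref{lem:self-similar} and
the Yoneda lemma give $\ho P\simeq\ho P'$. By
Proposition~\ref{prop:tietze},
\[
 [P]=[P']=[P]+1.\qedhere
\]
\end{proof}

The ring $\Gamma$ mentioned in the introduction is the endomorphism ring
of $W$ in $\ho P$.

\begin{corollary}\label{cor:swindle}
Let $U:\Catp\to\M_{\mathrm{add}}$ be the universal additive invariant of
\cite{BGT}. There is a compact category $A$ with
\[
 U(A)\simeq U(A)\oplus U(\Sp^\omega).
\]
\end{corollary}

\begin{proof}
The equivalence classes of the motives of compact categories form a
commutative monoid under direct sum. Since $U$ sends split-exact
sequences to direct sums, $\mathfrak G$ maps to its group completion.
Hence $U(\Sp^\omega)$ is zero in the group completion, which is the
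assertion.
\end{proof}

\begin{theorem}\label{thm:vanishing}
For every Stefanich ring $\mathbf R$ in the sense of
\cite[Section~8.1]{Mat}, we have $\KSt(\KSt(\mathbf R))=0$.
\end{theorem}

\begin{proof}
Put $\mathbf S=\KSt(\KSt(\mathbf R))$. By \cite[Corollary~7.2]{Mat},
\[
 S_0\simeq K(\M_1(R_2)^\omega)
\]
as commutative ring spectra. The unit map of $R_2$ induces a symmetric
monoidal left adjoint $\M_{\mathrm{add}}\to\M_1(R_2)$ preserving compact
objects \cite[Proposition~4.9 and Theorem~4.11]{Mat}. The motive of a
compact category is compact. Corollary~\ref{cor:swindle} therefore gives
a compact $M\in\M_1(R_2)$ with $M\simeq M\oplus\one$. Thus $1=0$ in
$\pi_0S_0$, and $S_0=0$.

Each $S_{r+1}$ is a commutative algebra over the category of
$S_r$-modules. By induction, all levels are zero.
\end{proof}

\section{K-theory of saturated Stefanich rings}
\label{sec:saturated}

\subsection{Cauchy complete categories}

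Let $\cV$ be a presentably symmetric monoidal category. By a
$\cV$-category we mean a categorical algebra in $\cV$ with a small space
of objects \cite{GH}. A lax symmetric monoidal functor
$\Phi:\cV\to\cV'$ induces a lax symmetric monoidal functor $\Phi_*$ from
$\cV$-categories to $\cV'$-categories. It keeps the objects and applies
$\Phi$ to the Hom objects.

A presheaf $x$ on a $\cV$-category $\cA$ is \emph{atomic} if the
$\cV$-valued functor $\Hom(x,-)$ preserves colimits and the $\cV$-action.
The atomic presheaves form the \emph{Cauchy completion} $\widehat\cA$,
and the Yoneda functor $\cA\to\widehat\cA$ is fully faithful. We use the
following results of \cite[Theorems~3.15 and~4.2, Section~3.4]{RZ}. The
Cauchy complete $\cV$-categories form a presentably symmetric monoidal
category $\Cat_+(\cV)$. Cauchy completion is a symmetric monoidal left
adjoint to its inclusion. Finally, $\Cat_+(\Sp)\simeq\Catp$.

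For $A\in\CAlg(\cV)$, let $\mathrm BA$ be the associated symmetric
monoidal $\cV$-category with one object, and let $\Bh A$ be its Cauchy
completion. Presheaves on $\mathrm BA$ are $A$-modules, and the atomic
ones are the dualizable ones. Taking endomorphisms of the unit gives an
adjunction
\begin{equation}\label{eq:deloop}
 \Bh:\CAlg(\cV)\rightleftarrows\CAlg(\Cat_+(\cV)):\Omega,
 \qquad\Omega\Bh\simeq\id.
\end{equation}

\begin{definition}\label{def:saturated}
Put $\cW_0=\Sp$ and $\cW_{r+1}=\Cat_+(\cW_r)$. A \emph{saturated
Stefanich ring} is an object $\mathbf A=(A_r)$ of the limit of the
categories $\CAlg(\cW_r)$ along $\Omega$. A commutative ring spectrum $R$
determines the saturated Stefanich ring
$\mathbf P(R)=(\Bh^rR)_{r\geq0}$.
\end{definition}

\subsection{Successive K-theories}

\begin{definition}\label{def:k}
Define lax symmetric monoidal functors $k_r:\cW_{r+1}\to\cW_r$ by
\[
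 k_0=K,\qquad k_r(\cA)=\widehat{(k_{r-1})_*\cA}\quad(r\geq1).
\]
For $n\geq1$, put $K^{(n)}=k_0k_1\cdots k_{n-1}:\cW_n\to\Sp$ and
$K^{(n)}(R)=K^{(n)}(\Bh^nR)$.
\end{definition}

\begin{remark}\label{rem:comparison}
By \cite[Theorem~6.1]{Mat} and its proof, Matsukawa's motives satisfy the
same recursion. They are the presheaves on the category obtained by
applying the preceding motive functor to the Hom objects. The difference
is that each later step in \cite{Mat} uses all compact presheaves, while
we keep the atomic ones.

The dualizable $\Perf(R)$-modules in $\Catp$ are the smooth and proper
$R$-linear categories. The category $k_1(\Bh^2R)$ is generated by them,
with mapping spectra $K(\Fun_R^{\ex}(A,B))$. By \cite[Theorem~2.3.1]{MGS}
it is the category of compact additive motives of this $2$-category. So
$K^{(2)}(R)$ is the secondary K-theory of \cite{HSS,MGS}.
\end{remark}

\begin{proposition}\label{prop:ksat}
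The formula $\Ksat(\mathbf A)_r=k_r(A_{r+1})$ defines an endofunctor on
saturated Stefanich rings. It satisfies
$\Ksat^n(\mathbf A)_0=K^{(n)}(A_n)$, and there is a natural map of
commutative ring spectra
\begin{equation}\label{eq:comparison}
 K(A_0)\longrightarrow\Ksat(\mathbf A)_0.
\end{equation}
\end{proposition}

\begin{proof}
Let $r\geq1$ and $A\in\CAlg(\cW_{r+1})$. The map of commutative algebras
$\mathrm B\Omega A\to A$ is fully faithful. Apply $(k_{r-1})_*$ and
compose with the Yoneda functor. The result is a fully faithful map of
commutative algebras $\mathrm B(k_{r-1}\Omega A)\to k_rA$. It gives a
natural equivalence $k_{r-1}\Omega A\simeq\Omega k_rA$, and these
equivalences define the endofunctor. The formula for its iterates follows
from Definition~\ref{def:k}. Finally, \eqref{eq:comparison} is $K$
applied to the counit $\Perf(A_0)=\Bh A_0\to A_1$.
\end{proof}

\section{The higher Dennis trace}
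\label{sec:trace}

We apply the ordinary Dennis trace at the last K-theory functor and then
move Hochschild homology past all the others. No higher additivity
theorem is needed.

\subsection{Enriched Hochschild homology}

Let $\cA$ be a $\cV$-category with space of objects $X$. Its Hochschild
homology $\HH(\cA)$ is the realization of the cyclic object
\begin{equation}\label{eq:cyclic-bar}
 [q]\longmapsto
 \operatorname*{colim}_{(x_0,\dots,x_q)\in X^{q+1}}
 \cA(x_0,x_1)\otimes\cdots\otimes\cA(x_q,x_0).
\end{equation}
This is a functor from $\cV$-categories to $\Fun(BT,\cV)$, and it is
$\THH$ for $\cV=\Sp$ \cite{AFMR,Hoy}. For a commutative algebra $A$, the
cyclic object of $\mathrm BA$ is the tensor of $A$ with the cyclic
circle. Hence
\begin{equation}\label{eq:hh-commutative}
 \HH(\mathrm BA)\simeq T\otimes A
\end{equation}
equivariantly and naturally in $A$.

\begin{lemma}\label{lem:morita}
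The map $\HH(\cA)\to\HH(\widehat\cA)$ is an equivalence.
\end{lemma}

\begin{proof}
We use the Dennis--Waldhausen Morita argument
\cite[Proposition~6.2]{BM}. It suffices to check the underlying map in
$\cV$. Put $\mathcal B=\widehat\cA$, let $i:\cA\to\mathcal B$ be the
Yoneda functor, and consider the bimodules $M=\mathcal B(i-,-)$ and
$N=\mathcal B(-,i-)$. The map factors through Hochschild homology with
coefficients as
\[
 \HH(\cA)\longrightarrow\HH(\cA;M\otimes_{\mathcal B}N)
 \simeq\HH(\mathcal B;N\otimes_{\cA}M)
 \longrightarrow\HH(\mathcal B).
\]
The two middle terms are the two ways of realizing one bisimplicial
object.

The first map is an equivalence because
$M\otimes_{\mathcal B}N\simeq\mathcal B(i-,i-)$ and $i$ is fully
faithful. For the last, let $x,y\in\mathcal B$. The presheaf $y$ is the
realization of its bar resolution by representables. Since $x$ is atomic,
$\Hom(x,-)$ preserves this resolution. Therefore
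\[
 \mathcal B(x,i-)\otimes_{\cA}\mathcal B(i-,y)
 \xrightarrow{\ \sim\ }\mathcal B(x,y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:assembly}
For a lax symmetric monoidal functor $\Phi:\cV\to\cV'$ there is a natural
$T$-equivariant map
\[
 \HH(\Phi_*\cA)\longrightarrow\Phi(\HH(\cA)).
\]
\end{lemma}

\begin{proof}
Let $\Lambda_X\to\Lambda^{\op}$ be the left fibration classified by
$[q]\mapsto X^{q+1}$, and let $\pi:\Lambda_X\to BT$ be its composite with
the localization $\Lambda^{\op}\to BT$. Then $\HH(\cA)$ is the left Kan
extension $\pi_!\mathcal D_{\cA}$ of the diagram
\[
 \mathcal D_{\cA}:\Lambda_X\longrightarrow\cV^\otimes_{\mathrm{act}}
 \xrightarrow{\ \otimes\ }\cV,
\]
whose first functor lists the Hom objects in \eqref{eq:cyclic-bar}. The
lax structure of $\Phi$ is a transformation
$\otimes\circ\Phi^\otimes\to\Phi\circ\otimes$ on
$\cV^\otimes_{\mathrm{act}}$. Together with the unit of
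$\pi_!\dashv\pi^*$, it gives
\[
 \mathcal D_{\Phi_*\cA}\longrightarrow\Phi\mathcal D_{\cA}
 \longrightarrow\Phi\pi^*\pi_!\mathcal D_{\cA}
 =\pi^*\Phi(\HH(\cA)).
\]
The required map is its adjoint.
\end{proof}

Taking $\cV=\cW_r$ gives functors $\HH:\cW_{r+1}\to\Fun(BT,\cW_r)$. For
$r\geq1$ and $\cA\in\cW_{r+1}$, the two lemmas give a natural equivariant
map
\begin{equation}\label{eq:interchange}
 \sigma_r:\HH(k_r\cA)\simeq\HH((k_{r-1})_*\cA)
 \longrightarrow k_{r-1}(\HH(\cA)).
\end{equation}

\subsection{Construction of the trace}

\begin{definition}\label{def:thh}
Put $\THH^{(0)}=\id_{\Sp}$ and
$\THH^{(n)}(\cA)=\THH^{(n-1)}(\HH(\cA))$ for $\cA\in\cW_n$. By
functoriality this defines $\THH^{(n)}:\cW_n\to\Fun(BT^n,\Sp)$.
\end{definition}

A \emph{point} of $\cA\in\cW_r$ is a map $\one\to\cA$. For $r\geq1$ it is
an object of $\cA$. The lax unit of $k_r$ turns a point of
$\cA\in\cW_{r+1}$ into a point of $k_r\cA$. This is the same object for
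$r\geq1$ and its K-theory class for $r=0$. An object $x$ also determines
the point
\[
 \one\xrightarrow{\ \id_x\ }\cA(x,x)\longrightarrow\HH(\cA).
\]
Iterating, an object $x$ of $\cA\in\cW_n$ has classes
$[x]\in\pi_0K^{(n)}(\cA)$ and $\langle x\rangle\in\pi_0\THH^{(n)}(\cA)$.

\begin{theorem}\label{thm:trace}
For every $n\geq1$ there is a natural map of spectra
\[
 \operatorname{tr}_n:K^{(n)}(\cA)\longrightarrow
 \THH^{(n)}(\cA)^{hT^n},\qquad\cA\in\cW_n.
\]
Its composite with the map to $\THH^{(n)}(\cA)$ sends $[x]$ to
$\langle x\rangle$.
\end{theorem}

\begin{proof}
For $n=1$ take the $T$-invariant Dennis trace, which is the cyclotomic
trace followed by the map to the homotopy fixed points \cite{BGT,NS}. It
sends the class of an object to the class of its identity.

For $n\geq2$ define $\operatorname{tr}_n$ as the composite
\begin{align*}
 K(k_1\cdots k_{n-1}\cA)
 &\longrightarrow\HH(k_1\cdots k_{n-1}\cA)^{hT}\\
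 &\longrightarrow\bigl(k_0\cdots k_{n-2}\HH(\cA)\bigr)^{hT}
   =K^{(n-1)}(\HH(\cA))^{hT}\\
 &\longrightarrow\bigl(\THH^{(n-1)}(\HH(\cA))^{hT^{n-1}}\bigr)^{hT}
   \simeq\THH^{(n)}(\cA)^{hT^n}.
\end{align*}
The first map is $\operatorname{tr}_1$. The second applies
$\sigma_1,\dots,\sigma_{n-1}$ in turn. The third is induced by
$\operatorname{tr}_{n-1}$, which is $T$-equivariant at $\HH(\cA)$ because
it is natural.

The identity of $x$ in $\Phi_*\cA$ is the composite
$\one\to\Phi(\one)\to\Phi(\cA(x,x))$. Hence the map of
Lemma~\ref{lem:assembly}, and with it each $\sigma_r$, preserves the
points determined by $x$. The last assertion follows by induction.
\end{proof}

\begin{proposition}\label{prop:ring-trace}
For a commutative ring spectrum $R$ there is a natural equivariant
equivalence $\THH^{(n)}(\Bh^nR)\simeq T^n\otimes R$. The resulting map
\[
 \operatorname{tr}_n:K^{(n)}(R)\longrightarrow(T^n\otimes R)^{hT^n}
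\]
sends $1$ to a unit.
\end{proposition}

\begin{proof}
By \eqref{eq:deloop}, the functor $\Bh$ preserves colimits of commutative
algebras. Lemma~\ref{lem:morita} and \eqref{eq:hh-commutative} therefore
give natural equivariant equivalences
\[
 \HH(\Bh^nR)\simeq T\otimes\Bh^{n-1}R\simeq\Bh^{n-1}(T\otimes R).
\]
They take the point determined by the unit object to the unit. Induction
proves the first assertion and shows that $\langle\one\rangle=1$.

By naturality it suffices to prove the second assertion for
$R=\mathbb S$. Then $\operatorname{tr}_n(1)$ is a map
$BT^n\to\Omega^\infty\mathbb S$. By Theorem~\ref{thm:trace} it sends the
base point to the component of $1$. Since $BT^n$ is connected, it takes
values in $GL_1(\mathbb S)$ and is invertible.
\end{proof}

\section{Chromatic heights}
\label{sec:heights}

\subsection{The redshift theorem}

We use two known results.
\begin{enumerate}[label=(R\arabic*)]
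\item\label{it:cmnn} Let $S$ be a commutative ring spectrum. If $m\geq1$
and $\MK(m)\otimes S=0$, then $\MK(m+1)\otimes K(S)=0$. If $S[1/p]=0$,
then $\MK(1)\otimes K(S)=0$ \cite[Theorem~A]{CMNN}.
\item\label{it:zha} Let $S$ be a $p$-local connective commutative ring
spectrum of height $h$, where $h=-1$ or $h\geq1$. Then
$(T^n\otimes S)^{hT^n}$ has height $h+n$ \cite[Theorem~1.1]{Zha2}.
\end{enumerate}

\begin{lemma}\label{lem:lower}
Let $R$ be any commutative ring spectrum. If
$\MK(m)\otimes K^{(n)}(R)=0$, then
$\MK(m)\otimes(T^n\otimes R)^{hT^n}=0$.
\end{lemma}

\begin{proof}
Put $S=(T^n\otimes R)^{hT^n}$. By Proposition~\ref{prop:ring-trace}, a
unit $u:\mathbb S\to S$ factors through $K^{(n)}(R)$. The image of $u$ in
the ring $\pi_0(\MK(m)\otimes S)$ is thus both invertible and zero.
\end{proof}

\begin{theorem}\label{thm:redshift}
Let $R$ be a connective commutative ring spectrum of finite height $h$.
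If $h=-1$, assume that $p$ is nilpotent in $\pi_0R$. If $h=0$, assume
that there is a ring homomorphism $\pi_0R\to W(\mathbb F_q)$ for some
power $q$ of $p$. Then $K^{(n)}(R)$ has height $h+n$ for every $n\geq1$.
\end{theorem}

\begin{proof}
Put $S_j=\Ksat^j(\mathbf P(R))_0$, so that $S_0=R$ and $S_n=K^{(n)}(R)$.
Proposition~\ref{prop:ksat} gives ring maps $K(S_j)\to S_{j+1}$. By
\ref{it:cmnn} and induction, $\MK(h+j+1)\otimes S_j=0$ for all $j$. This
is the upper bound.

By Lemma~\ref{lem:lower}, it remains to map $(T^n\otimes R)^{hT^n}$ to a
commutative ring spectrum of height $h+n$. For $h\neq0$ we take
$(T^n\otimes R_{(p)})^{hT^n}$ and apply \ref{it:zha}.

Let $h=0$. There is a $T$-equivariant map of commutative ring spectra
$\mathbb Z_p\to T\otimes\mathbb F_p$, with the trivial action on the
source \cite[Section~IV.4]{NS}. Thus $T\otimes\mathbb F_q$ is a
$\mathbb Z_p$-algebra with a $T$-action. Since $W(\mathbb F_q)$ is
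\'etale over $\mathbb Z_p$, the space of $\mathbb Z_p$-algebra maps
$W(\mathbb F_q)\to T\otimes\mathbb F_q$ is the nonempty set of algebra
maps $W(\mathbb F_q)\to\mathbb F_q$ \cite[Section~7.5]{HA}. The connected
group $T$ acts trivially on this set. We obtain an equivariant map
\[
 R\longrightarrow\pi_0R\longrightarrow W(\mathbb F_q)
 \longrightarrow T\otimes\mathbb F_q.
\]
Tensoring with $T^n$ and taking fixed points gives a ring map
\[
 (T^n\otimes R)^{hT^n}\longrightarrow
 (T^{n+1}\otimes\mathbb F_q)^{hT^{n+1}}.
\]
Its target has height $n$ by \ref{it:zha}.
\end{proof}

\begin{corollary}\label{cor:lubin-tate}
In the situation of Theorem~\ref{thm:redshift}, suppose $h+n\geq1$. There
is a map of commutative ring spectra from $K^{(n)}(R)$ to a Lubin--Tate
theory $E$ of height $h+n$. Every family of objects of $\Bh^nR$ over a
space $X$ then has a class in $E^0(X)$, natural in $X$ and multiplicative
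under tensor products.
\end{corollary}

\begin{proof}
Every nonzero $\MK(m)$-local commutative ring spectrum maps to a
Lubin--Tate theory of height $m$ \cite{BSY}. Apply this to the
localization of $K^{(n)}(R)$ with $m=h+n$. The lax symmetric monoidal
functor $K^{(n)}$ gives a multiplicative map
$\Map_{\cW_n}(\one,\Bh^nR)\to\Omega^\infty K^{(n)}(R)$, which defines the
classes.
\end{proof}

\subsection{Examples}

\begin{example}
For every prime $p$ and every $n\geq1$, the spectra
\[
 K^{(n)}(\mathbb F_p),\qquad K^{(n)}(\mathbb Z),\qquad
 K^{(n)}(ku),\qquad K^{(n)}(\mathit{tmf})
\]
have heights $n-1$, $n$, $n+1$, and $n+2$. In particular, the secondary
K-theory of the integers has the height of elliptic cohomology.
\end{example}

\begin{example}\label{ex:finitely-generated}
Let $R$ be a finitely generated subring of $\mathbb C$. By the
Nullstellensatz it maps to $\mathcal O_F[1/N]$ for some number field $F$
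and some $N\geq1$. It therefore maps to some $W(\mathbb F_q)$ at each
prime that is unramified in $F$ and does not divide $N$. At these primes,
which are all but finitely many, $K^{(n)}(R)$ has height $n$ for every
$n$.
\end{example}

\subsection{Periodic rings and further directions}

Lemma~\ref{lem:lower} holds for every $R$. For connective rings of height
zero outside Theorem~\ref{thm:redshift}, it can be combined with
\cite[Theorem~1.2]{Zha2}. It gives no redshift for $\mathbb C$ or $KU$,
since the target of the trace is then rational or $KU$-local. Nor does
Example~\ref{ex:finitely-generated} settle the case of $\mathbb C$,
because the excluded primes depend on the subring.

For ordinary K-theory one passes from a connective ring to its
localizations by the localization sequence. At higher levels, a
dualizable object over the localized ring need not come from a dualizable
object over the connective one. A higher localization theorem that
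accounts for these objects would be the natural route to the remaining
cases.

\begin{thebibliography}{CMNN}
\small
\bibitem[AFMR]{AFMR} D.~Ayala, J.~Francis, A.~Mazel-Gee, and
N.~Rozenblyum, \emph{Factorization homology of enriched
$\infty$-categories}, arXiv:1710.06414.

\bibitem[BDR]{BDR} N.~A. Baas, B.~I. Dundas, and J.~Rognes,
\emph{Two-vector bundles and forms of elliptic cohomology}, in Topology,
Geometry and Quantum Field Theory, London Math. Soc. Lecture Note Ser.
308, 2004.

\bibitem[BGT13]{BGT} A.~J. Blumberg, D.~Gepner, and G.~Tabuada,
\emph{A universal characterization of higher algebraic K-theory},
Geom. Topol. 17 (2013).

\bibitem[BGT14]{BGTMult} A.~J. Blumberg, D.~Gepner, and G.~Tabuada,
\emph{Uniqueness of the multiplicative cyclotomic trace},
Adv. Math. 260 (2014).

\bibitem[BLL]{BLL} A.~I. Bondal, M.~Larsen, and V.~A. Lunts,
\emph{Grothendieck ring of pretriangulated categories},
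Int. Math. Res. Not. (2004), no.~29.

\bibitem[BM]{BM} A.~J. Blumberg and M.~A. Mandell,
\emph{Localization theorems in topological Hochschild homology and
topological cyclic homology}, Geom. Topol. 16 (2012).

\bibitem[BSY]{BSY} R.~Burklund, T.~M. Schlank, and A.~Yuan,
\emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

\bibitem[CDD]{CDD} G.~Carlsson, C.~L. Douglas, and B.~I. Dundas,
\emph{Higher topological cyclic homology and the Segal conjecture for
tori}, Adv. Math. 226 (2011).

\bibitem[CMNN]{CMNN} D.~Clausen, A.~Mathew, N.~Naumann, and J.~Noel,
\emph{Descent and vanishing in chromatic algebraic K-theory via group
actions on ring spectra}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\bibitem[GH]{GH} D.~Gepner and R.~Haugseng,
\emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads},
Adv. Math. 279 (2015).

\bibitem[GJF]{GJF} D.~Gaiotto and T.~Johnson-Freyd,
\emph{Condensations in higher categories}, arXiv:1905.09566.

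\bibitem[Hah]{Hahn} J.~Hahn,
\emph{On the Bousfield classes of $H_\infty$-ring spectra},
arXiv:1612.04386.

\bibitem[Hoy]{Hoy} M.~Hoyois,
\emph{The homotopy fixed points of the circle action on Hochschild
homology}, arXiv:1506.07123.

\bibitem[HSS]{HSS} M.~Hoyois, S.~Scherotzke, and N.~Sibilla,
\emph{Higher traces, noncommutative motives, and the categorified Chern
character}, Adv. Math. 309 (2017).

\bibitem[HW]{HW} P.~R. Halmos and L.~J. Wallen,
\emph{Powers of partial isometries}, J. Math. Mech. 19 (1970).

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher Topos Theory},
Ann. of Math. Stud. 170, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mat]{Mat} H.~Matsukawa,
\emph{Higher noncommutative motives and higher K-theory},
arXiv:2611.07262.

\bibitem[MGS]{MGS} A.~Mazel-Gee and R.~Stern,
\emph{A universal characterization of noncommutative motives and
secondary algebraic K-theory}, arXiv:2104.04021.

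\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze,
\emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Ram]{Ram} M.~Ramzi, \emph{Chromatic noshift}, arXiv:2604.01863.

\bibitem[RZ]{RZ} D.~Reutter and M.~Zetto,
\emph{Cauchy completeness and dualizability in higher category theory},
arXiv:2612.51052.

\bibitem[TV]{TV} B.~To\"en and G.~Vezzosi,
\emph{Chern character, loop spaces and derived algebraic geometry}, in
Algebraic Topology, Abel Symp. 4, 2009.

\bibitem[Vee]{Veen} T.~Veen,
\emph{Detecting periodic elements in higher topological Hochschild
homology}, Geom. Topol. 22 (2018).

\bibitem[Wil]{Wil} R.~F. Williams,
\emph{Classification of subshifts of finite type},
Ann. of Math. 98 (1973).

\bibitem[Zha1]{Zha1} J.~Zha,
\emph{Some chromatic height computations for homotopy fixed points of
iterated topological Hochschild homology}, arXiv:2610.33534.

\bibitem[Zha2]{Zha2} J.~Zha,
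\emph{Chromatic heights of homotopy fixed points of iterated topological
Hochschild homology of connective spectra}, arXiv:2611.23819.
\end{thebibliography}
\end{document}
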